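\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{Sharp heat kernel Poincar\'e inequalities on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines the growth in time of the best constant $\Lambda(t)$ in the Poincar\'e inequality for a hypoelliptic heat kernel measure on an arbitrary connected Lie group. Melcher proved that $\Lambda(t)\le Ct$ on nilpotent groups, and raised the conjecture that such a bound holds on every Riemannian manifold.

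On noncompact groups exactly three behaviors occur. The constant has order $t$ under polynomial volume growth, has order $t^{3/2}$ on every amenable group of exponential growth, and grows exponentially on every nonamenable group. The exponent $3/2$ depends neither on the group nor on the operator. The same classification holds for homogeneous Riemannian manifolds, among which the conjecture is thus true precisely for those of polynomial growth. The upper bound is proved by chaining conditional medians along the Brownian path.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $L$ be the Laplace--Beltrami operator of a complete Riemannian manifold, or a sum of squares of vector fields satisfying H\"ormander's condition. Let $\nabla$ be the corresponding gradient and $P_t=e^{tL/2}$. The subject of this paper is the Poincar\'e inequality for the heat kernel measure,
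\begin{equation}\label{e:P}
P_tf^2-(P_tf)^2\le \Lambda(t)\,P_t|\nabla f|^2 .
\end{equation}
The usual route to \eqref{e:P} is a gradient estimate $|\nabla P_tf|^2\le K_2(t)P_t|\nabla f|^2$, which allows $\Lambda(t)=\int_0^tK_2(s)\,ds$. If $\mathrm{Ric}\ge-\kappa$, one may take $K_2(t)=e^{\kappa t}$ \cite{BE}. This gives a linear coefficient in nonnegative curvature, but only an exponential one otherwise.

Driver and Melcher \cite{DM} showed that $K_2$ is bounded on the Heisenberg group, where no curvature bound is available. Melcher \cite{Melcher} proved that $K_2(t)$ is finite on every Lie group and bounded on every nilpotent one. So \eqref{e:P} holds on nilpotent groups with $\Lambda(t)=Ct$, even for Riemannian metrics with some negative curvature. She left open the dependence on $t$ for general groups, and suggested, after \cite[Theorem 1.9]{Melcher}, that a linear coefficient might be possible on every Riemannian manifold.

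Later work concentrated on the stronger $L^1$ gradient estimate \cite{Li,BBBC,Eldredge}. Baudoin and Yang \cite{BY} have recently proved it on all connected Lie groups with coefficient $Ce^{Ct}$, and with a constant coefficient under polynomial volume growth. On groups of exponential growth these results give an exponential bound for $\Lambda$. On such groups the Poincar\'e constants of balls can in fact grow exponentially with the radius \cite{BPV}. For graphs, the question whether heat kernel measures can form an expander family is treated in \cite{FvL}.

\subsection{Statement of results}
Let $G$ be a connected Lie group of dimension $d\ge1$, with identity $e$ and Lie algebra $\fg$, and let $X_1,\dots,X_k$ generate $\fg$. Linear independence is not required.

\begin{notation}
Write $\tilde X$ for the left invariant extension of $X\in\fg$, and put $\nabla=(\tilde X_1,\dots,\tilde X_k)$ and $L=\sum_i\tilde X_i^2$. The Carnot--Carath\'eodory distance from $e$ to $g$ is $|g|$, right Haar measure is $dg$, and $V(r)$ is the measure of $B(r)=\{|g|\le r\}$. For independent real Brownian motions $b^i$, let $\xi$ solve
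\[ d\xi_t=\sum_i\tilde X_i(\xi_t)\circ db^i_t,\qquad \xi_0=e. \]
Its filtration is $(\F_t)$, the law of $\xi_t$ is $\mu_t=p_t\,dg$, and $P_tf(x)=\E f(x\xi_t)$. Positive constants $c,C$ may depend on $G$, the $X_i$ and parameters already fixed, but not on times or test functions. The symbol $\asymp$ denotes a two-sided bound with such constants.
\end{notation}

\begin{defn}
Let $\Lambda(t)$ be the least constant such that
\[ \Var_{\mu_t}(f)\le\Lambda(t)\int|\nabla f|^2\,d\mu_t\qquad\text{for all }f\in C_c^\infty(G). \]
\end{defn}

By left invariance this is the best constant in \eqref{e:P}. Cutoff and mollification extend the inequality to bounded functions that are smooth or Lipschitz.

\begin{thm}\label{t:main}
For $0<t\le1$, $\Lambda(t)\asymp t$. For $t\ge1$,
\begin{enumerate}
\item[(a)] $\Lambda(t)\asymp1$ if $G$ is compact;
\item[(b)] $\Lambda(t)\asymp t$ if $G$ is noncompact and has polynomial growth;
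\item[(c)] $\Lambda(t)\asymp t^{3/2}$ if $G$ is amenable and has exponential growth;
\item[(d)] $ce^{ct}\le\Lambda(t)\le Ce^{Ct}$ if $G$ is not amenable.
\end{enumerate}
\end{thm}

Every connected Lie group belongs to exactly one of these classes. The main assertion is (c). The upper bounds in (b) and (d) are of the kind already given by \cite{Melcher,BY}, and come out of the same proof.

The Riemannian counterpart settles Melcher's conjecture for each homogeneous manifold.

\begin{thm}\label{t:hom}
Let $M$ be a connected homogeneous Riemannian manifold of positive dimension. Let $\Lambda_M(t)$ be the best constant in \eqref{e:P} for its Laplace--Beltrami operator $\Delta$, and let $\lambda_0$ be the bottom of the spectrum of $-\Delta$. Then Theorem \ref{t:main} holds for $\Lambda_M$, with $M$ in place of $G$ and the condition $\lambda_0=0$ in place of amenability. In particular, $\Lambda_M(t)=O(t)$ if and only if $M$ has polynomial growth.
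\end{thm}

For instance, the order is $t$ on $\mathrm{Nil}$ and $t^{3/2}$ on $\mathrm{Sol}$, and the growth is exponential on hyperbolic space. The last case is the easy one, since the angular coordinate of hyperbolic Brownian motion converges. The exponent $3/2$ can be guessed from the sum of squares on the $ax+b$ group. There the logarithm of the size of the translation part of $\xi_t$ follows the running maximum of a real Brownian motion. Its variance has order $t$, but its gradient is appreciable only when that motion is near its maximum, which has probability of order $t^{-1/2}$.

Section \ref{s:BM} contains all of the algebra needed for the upper bound. It shows that on an amenable group $\xi$ moves a distance $O(\sqrt t)$ in time $t$, and forgets changes of size $o(\sqrt t)$ in its starting point. Sections \ref{s:time} and \ref{s:quant} use these two properties to bound the gap between the quartiles of $f$. Section \ref{s:chain} upgrades that bound to
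\begin{equation}\label{e:general}
\Lambda(t)^{1/2}\le C\sum_{j\ge1}\Phi(2^{-j}t)^{1/2},\qquad \Phi(u):=u+u^2I(u),
\end{equation}
where $I(u)=\int|\nabla\log p_u|^2\,d\mu_u$ is the Fisher information. No large time pointwise estimate of $p_t$ is needed in these three steps. Section \ref{s:lower} gives the lower bounds, and Section \ref{s:hom} treats homogeneous manifolds.

\section{Brownian motion on $G$}\label{s:BM}

\subsection{Review of heat kernel bounds}
The facts in this paragraph may be found in \cite{VSC,Robinson}. The operator $L$ is symmetric for $dg$, the kernel $p$ is smooth and positive, and $\xi_t^{-1}$ has law $\mu_t$. One always has $V(r)\le Ce^{Cr}$. By the theorem of Guivarc'h and Jenkins, $G$ has polynomial growth if every $\ad_X$ has purely imaginary spectrum, and otherwise $V(r)\ge ce^{cr}$ for $r\ge1$. The group is amenable if and only if $\fg$ has no noncompact simple quotient. For $0<t\le1$, and for all $t>0$ under polynomial growth, $V(2\sqrt t)\le CV(\sqrt t)$ and
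\begin{equation}\label{e:gauss}
p_t(g)\ge\frac{c\,e^{-C|g|^2/t}}{V(\sqrt t)},\qquad
p_t(g)+\sqrt t\,|\nabla p_t(g)|\le\frac{Ce^{-c|g|^2/t}}{V(\sqrt t)} .
\end{equation}

Write $x\mu$ for the left translate of a measure $\mu$, and $\|\mu\|$ for its total variation norm. In the same range of $t$, integration of \eqref{e:gauss} and symmetry under inversion give
\begin{equation}\label{e:local}
\E|\xi_t|^2\le Ct,\qquad \|x\mu_t-\mu_t\|\le C|x|/\sqrt t .
\end{equation}
Note also that $\|x\mu_t-\mu_t\|$ is nonincreasing in $t$.

\begin{prop}\label{p:DC}
If $G$ is amenable, then, with suprema over all $t>0$,
\begin{gather}
\lim_{R\to\infty}\ \sup_t\ \Pp\Big(\sup_{s\le t}|\xi_s|\ge R\sqrt t\Big)=0,\tag{D}\label{D}\\
\lim_{\delta\to0}\ \sup_t\ \sup_{|x|\le\delta\sqrt t}\|x\mu_t-\mu_t\|=0.\tag{C}\label{C}
\end{gather}
On any $G$ the same holds with suprema over $0<t\le1$.
\end{prop}

For compactly supported centered random walks, \eqref{D} is contained in \cite[Corollary 1.9]{BTZ}. The distortion argument used for it below goes back to \cite{Guivarch,Thompson}. A coupling property similar to \eqref{C} was observed for the lamplighter group by Barlow \cite{Barlow}.

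The strong Markov property gives
\[ \Pp\Big(\sup_{s\le t}|\xi_s|\ge2r\Big)\le2\sup_{s\le t}\Pp(|\xi_s|\ge r), \]
so the inner supremum may be dropped when proving \eqref{D}. Thus \eqref{e:local} proves the proposition for $t\le1$ and for groups of polynomial growth. Both properties pass to quotients, since horizontal paths lift. In Sections \ref{s:ideal}--\ref{s:lift} it is therefore assumed that $G$ is \emph{simply connected, amenable and of exponential growth}. The proof is an induction on $d$.

\subsection{An abelian ideal}\label{s:ideal}
Let $W$ be an irreducible subquotient of the adjoint representation. The image of $\fg$ in $\mathrm{End}(W)$ is reductive. Its semisimple part is compact, and its center acts by real or complex scalars. Hence, for a suitable Euclidean norm on $W$,
\[ \|\Ad_gw\|=e^{\lambda(g)}\|w\|, \]
where $\lambda:G\to\R$ is a homomorphism, called the \emph{weight} of $W$. The weights of an ideal are those of its composition factors. Since the growth is exponential, $\fg$ has a nonzero weight. Fix an inner product on $\fg$.

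\begin{lem}\label{l:ideal}
There are an abelian ideal $\fa=\fv\oplus\fw$ and a subspace $\fu$ of $\fg$ with the following properties. The subspace $\fv$ is an ideal of $\fg$, the quotient $\fa/\fv$ is irreducible of weight $\lambda\ne0$, and
\[ [\fu,\fw]=\fv,\qquad[\fu,\fv]=0,\qquad\|\Ad_g|_\fv\|\le C(1+|g|)^d. \]
Moreover, for $v\in\fa$,
\begin{equation}\label{e:dist}
|\exp v|\le C\log(2+\|v\|),\qquad\|v\|\le Ce^{C|\exp v|}.
\end{equation}
\end{lem}

\begin{proof}
Choose $Z\in\fg$ such that no nonzero weight vanishes at $\exp Z$. Decompose $\fg=\bigoplus_s\fg_s$ by the real parts $s$ of the eigenvalues of $\ad_Z$. Then $[\fg_s,\fg_{s'}]\subset\fg_{s+s'}$, and every ideal is graded.

Let $\fa$ be minimal among the ideals having a nonzero weight, and let $\fv$ be the sum of the ideals of $\fg$ properly contained in $\fa$. All weights of $\fv$ vanish, and $\fa/\fv$ is irreducible of some weight $\lambda\ne0$. Put $\sigma=\lambda(\exp Z)$, $\fw=\fa\cap\fg_\sigma$ and $\fu=\fg_{-\sigma}$. Then $\fv=\fa\cap\fg_0$ and $\fa=\fv\oplus\fw$.

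For $s\ne0$, $[\fg_s,\fv]\subset\fv\cap\fg_s=0$. Also $[\fg_s,\fw]=0$ for $s\notin\{0,-\sigma\}$, and $[\fu,\fw]\subset\fv$. So $\fw+[\fu,\fw]$ is an ideal, and minimality gives $[\fu,\fw]=\fv$. Now $\fw$ commutes with $\fa$. The space $\fv$ commutes with $\fu$ and $\fw$, hence with itself. Thus $\fa$ is abelian.

In a suitable basis $\Ad|_\fv$ is block triangular with orthogonal diagonal blocks. Writing $g$ as a product of at most $1+|g|$ elements of $B(1)$ gives the polynomial bound.

If $w\in\fw$, conjugation by $\exp(rZ)$, for some $|r|\le C\log(2+\|w\|)$, brings $w$ into the unit ball. If $v\in\fv$, then $v=\sum_i[U_i,w_i]$ for a fixed basis $(U_i)$ of $\fu$ and some $w_i\in\fw$ with $\|w_i\|\le C\|v\|$. Since $\exp[U,w]=e^Ue^we^{-U}e^{-w}$, the first part of \eqref{e:dist} follows. By Ado's theorem, $G$ has a representation $\rho$ such that $d\rho$ is faithful and is nilpotent on $\fa$ \cite[Section 3.17]{Var}. Then $d\rho(v)$ is a fixed polynomial in $\rho(\exp v)$, while $\|\rho(g)\|\le Ce^{C|g|}$. This gives the second part.
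\end{proof}

\begin{notation}
Let $\fn=\fv$ if $\fv\ne0$, and $\fn=\fa$ otherwise. Put $A=\exp\fa$ and $N=\exp\fn$. As $G$ is simply connected, these are closed normal vector subgroups, and $G/N$ is simply connected \cite[Section 3.18]{Var}.
\end{notation}

\subsection{Covariance estimate}
For $T\ge1$, let $\zeta_1,\dots,\zeta_n$ be independent with law $\mu_T$. Put $h_0=e$, $h_j=\zeta_1\cdots\zeta_j$, and
\[ \mathcal K(\zeta)=\Big\{\sum_{j=0}^{n-1}\Ad_{h_j}a_j:\ a_j\in\fa,\ \|a_j\|\le1\Big\}. \]
This convex set plays the role that the Malliavin covariance matrix has in \cite{Melcher}.

\begin{lem}\label{l:cov}
Suppose \eqref{D} holds. For each $\eta>0$ there is $n$ such that, for all large $T$,
\[ \Pp\big(\mathcal K(\zeta)\supset\{v\in\fn:\|v\|\le e^{\sqrt T}\}\big)\ge1-\eta. \]
\end{lem}

\begin{proof}
Since the $X_i$ generate $\fg$, the process $\lambda(\xi_t)=\sum_id\lambda(X_i)b_t^i$ is a nondegenerate Brownian motion. Thus the variables $\lambda(\zeta_j)/\sqrt T$ are independent centered Gaussians whose law does not depend on $T$. If $\fv=0$, it suffices that $\lambda(h_j)\ge2\sqrt T$ for some $j<n$. This has probability close to one when $n$ is large.

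Suppose $m=\dim\fv>0$. Call an index $j\equiv1\pmod3$ with $j\le n-2$ a \emph{valley} if
\[ \lambda(\zeta_j)\le-4\sqrt T\quad\text{and}\quad\lambda(\zeta_{j+1})\ge4\sqrt T. \]
Fix $n$ so that there are at least $m$ valleys with probability at least $1-\eta/2$. By \eqref{D}, $\max_j|h_j|\le T$ with probability tending to one as $T\to\infty$.

For each $j\equiv1\pmod 3$ take, independently of everything else, $U_j$ uniform in the ball of radius $1/T$ in $\fu$ and $w_j$ uniform in the unit ball of $\fw$. Obtain $\zeta'$ from $\zeta$ by replacing each such $\zeta_{j+1}$ by $e^{U_j}\zeta_{j+1}$, and let $h_j'$ be the new partial products. The laws of $\zeta$ and $\zeta'$ differ in norm by at most $n\sup_{\|U\|\le1/T}\|e^U\mu_1-\mu_1\|$, which tends to zero. So it is enough to consider $\mathcal K(\zeta')$.

Condition on a value of $\zeta$ with at least $m$ valleys and $\max_j|h_j|\le T$. Let $\pi:\fa\to\fw$ be the projection along $\fv$. At a valley $j$, put
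\[ a_{j-1}=\pi\Ad_{\zeta_j}w_j,\qquad a_{j+1}=\pi\Ad_{\zeta_{j+1}}^{-1}w_j . \]
Both have norm at most $Ce^{-4\sqrt T}$. The vectors $\Ad_{\zeta_{j+1}}a_{j+1}$ and $\Ad_{\zeta_j}^{-1}a_{j-1}$ are congruent to $w_j$ modulo $\fv$. Let $z_j\in\fv$ be their difference, which does not depend on any $U_i$. Each $e^{U_i}$ acts trivially on $\fv$, and so
\[ v_j:=\Ad_{h'_{j+1}}a_{j+1}-\Ad_{h'_{j-1}}a_{j-1}=\Ad_{h_j}\big(z_j+[U_j,w_j]\big)\in\fv. \]
In particular, the $v_j$ are conditionally independent.

Let $\ell\in\fv^*$ be a unit covector. By Lemma \ref{l:ideal}, the bilinear form $\beta(U,w)=\ell(\Ad_{h_j}[U,w])$ on $\fu\times\fw$ has norm at least $cT^{-d}$. Outside an event of probability $C/T$, $\|\beta(\cdot,w_j)\|\ge\|\beta\|/T$. Given such a $w_j$, the variable $\ell(v_j)$ has a density bounded by $CT^{d+2}$. Therefore
\[ \Pp\big(|\ell(v_j)|\le e^{-\sqrt T}\,\big|\,\zeta\big)\le C/T+CT^{d+2}e^{-\sqrt T}. \]

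Keep the first $m$ valleys. For each of them apply this bound with an $\ell$ that annihilates the other $m-1$ vectors, a device familiar from random matrix theory \cite{SST}. With probability tending to one, each $v_j$ is at distance at least $e^{-\sqrt T}$ from the span of the others. Then every $v\in\fv$ with $\|v\|\le e^{\sqrt T}$ equals $\sum_jc_jv_j$ with $|c_j|\le e^{2\sqrt T}$. The indices $j\pm1$ are all distinct, and $\|c_ja_{j\pm1}\|\le1$ for large $T$. Hence $v\in\mathcal K(\zeta')$.
\end{proof}

\subsection{Lifted translations}\label{s:lift}
\begin{proof}[Proof of Proposition \ref{p:DC}]
By induction, \eqref{D} and \eqref{C} hold on $G/N$. A bar will denote projection to this group.

\emph{Property \eqref{D}.} Let $t\ge1$ and $n=\lceil t\rceil$, and write $\xi_t=\zeta_1\cdots\zeta_n$ with increments of duration $t/n$. Choose lifts $s_j\in G$ of $\bar\xi_{jt/n}$ with $|s_j|=|\bar\xi_{jt/n}|$. Then $y_j=s_{j-1}\zeta_js_j^{-1}$ lies in $N$, and $\xi_t=y_1\cdots y_ns_n$. Each $|y_j|$ is at most
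\[ r:=2\sup_{s\le t}|\bar\xi_s|+\max_j|\zeta_j|. \]
Since $N$ is abelian, \eqref{e:dist} gives $|\xi_t|\le C(1+r+\log n)$. By \eqref{e:local}, $\Pp(\max_j|\zeta_j|\ge R\sqrt t)\le C/R^2$. This proves \eqref{D}.

\emph{Property \eqref{C} for $x\in N$.} Fix $\eta$, and take $n$ and $\zeta$ as in Lemma \ref{l:cov}. Let $v\in\fn$ with $\|v\|\le e^{\sqrt T/2}$, and put $\epsilon=e^{-\sqrt T/2}$. With probability at least $1-\eta$, the equation
\[ \sum_{j=0}^{n-1}\Ad_{h_j}a_j=v,\qquad a_j\in\fa,\quad\|a_j\|\le\epsilon, \]
has a solution. Choose the one minimizing $\sum\|a_j\|^2$, and put $a_j=0$ if there is none. Define $\Theta(\zeta)=(e^{a_{j-1}}\zeta_j)_{j=1}^n$. When there is a solution, the product of the entries of $\Theta(\zeta)$ is $e^vh_n$.

The group $A$ acts trivially on $\fa$, so the $a_j$ depend only on the image of $\zeta$ in $(G/A)^n$. Thus $\Theta$ is a translation on each fiber of $G^n\to(G/A)^n$. Since $\det\Ad=1$ on $A$, it is a bijection preserving Haar measure. The laws of $\zeta$ and $\Theta(\zeta)$ therefore differ in norm by at most $(1+\kappa)^n-1$, where
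\[ \kappa=\int\sup_{\|a\|\le\epsilon}|p_T(e^ag)-p_T(g)|\,dg\le\int\sup_{\|a\|\le\epsilon}|p_1(e^ag)-p_1(g)|\,dg. \]
The inequality uses $p_T(g)=\int p_1(gy^{-1})\,\mu_{T-1}(dy)$. The last integral tends to zero with $\epsilon$, by \eqref{e:gauss} and dominated convergence. Hence $\|e^v\mu_{nT}-\mu_{nT}\|\le3\eta$ for large $T$. By \eqref{e:dist}, there is $\delta>0$ such that
\begin{equation}\label{e:CN}
\|y\mu_t-\mu_t\|\le3\eta\qquad\text{for }y\in N,\ |y|\le\delta\sqrt t,
\end{equation}
for all large $t$. After decreasing $\delta$, \eqref{e:local} and monotonicity extend this to all $t>0$.

\emph{Property \eqref{C} in general.} Let $|x|\le\delta'\sqrt t$ and $s=\theta t$ with $\theta\le1/2$. Construct $Y,Y'$ with law $\mu_s$ so that $\bar x\bar Y$ and $\bar Y'$ are maximally coupled, and put $y=(Y')^{-1}xY$. Choose first $\theta$ and then $\delta'$ small. By \eqref{D} on $G$ and \eqref{C} on $G/N$, with probability at least $1-\eta$ one has $y\in N$ and $|y|\le\delta\sqrt{t/2}$. Since
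\[ x\mu_t-\mu_t=\E\big[Y'(y\mu_{t-s}-\mu_{t-s})\big], \]
\eqref{e:CN} gives $\|x\mu_t-\mu_t\|\le5\eta$.
\end{proof}

\subsection{Fisher information}
From now on $G$ is again an arbitrary connected Lie group.

\begin{lem}\label{l:fisher}
The function $I$ is nonincreasing. It satisfies $I(t)\le C/t$ for $t\le1$, and for all $t>0$ under polynomial growth. If $G$ is amenable, then $I(t)\le Ct^{-1/2}$ for $t\ge1$.
\end{lem}

\begin{proof}
By left invariance, $\nabla\log p_{s+t}(\xi_{s+t})=\E[\nabla\log p_t(\xi_s^{-1}\xi_{s+t})\mid\xi_{s+t}]$, which gives monotonicity. The entropy $H(t)=-\int p_t\log p_t\,dg$ satisfies de Bruijn's identity $H(t)-H(s)=\frac12\int_s^tI$. Hence $H$ increases and
\[ I(t)\le\frac4t\big(H(t)-H(t/2)\big). \]
Where \eqref{e:gauss} holds, $H(t)=\log V(\sqrt t)+O(1)$, so $I(t)\le C/t$. If $G$ is amenable, \eqref{D} and the strong Markov property give $\E|\xi_t|\le C\sqrt t$. For a large fixed $\beta$, Jensen's inequality then yields
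\[ H(t)\le\beta\,\E|\xi_t|+\log\int e^{-\beta|g|}\,dg\le C\sqrt t,\qquad t\ge1.\qedhere \]
\end{proof}

\section{Lie group inequalities}

\begin{notation}
A statement holds for \emph{admissible} times if it holds for all positive times when $G$ is amenable, and for all sufficiently small times otherwise. In the second case the threshold may depend on the parameters of the statement. The proofs below use \eqref{D} and \eqref{C} only up to a fixed multiple of the given time, so they cover both cases.
\end{notation}

\subsection{Heat kernels at different times}\label{s:time}
Under exponential growth there is no scale invariant Harnack inequality with which to compare $p_s$ and $p_t$. This section gives a comparison that holds along most Brownian paths. The first step is a self-improvement in the spirit of the Beurling--Kato criterion for analytic semigroups \cite{Kato}.

\begin{lem}\label{l:analytic}
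For admissible $t$, $\|\partial_tp_t\|_{L^1}\le C/t$. The map $s\mapsto p_s\in L^1$ extends holomorphically to the disc $|z-t|<ct$, where $\|p_z\|_{L^1}\le C$.
\end{lem}

\begin{proof}
Let $a(\theta)=\sup_t\|\mu_{(1+\theta)t}-\mu_t\|$, where $t$ ranges as in Proposition \ref{p:DC}. Since $\mu_{t+h}-\mu_t=\E[\xi_h\mu_t-\mu_t]$, that proposition gives $a(\theta)\to0$ as $\theta\to0$. The identity
\[ 2(\mu_{t+h}-\mu_t)=(\mu_{t+2h}-\mu_t)-(\mu_{t/2+h}-\mu_{t/2})^{*2} \]
shows that $2a(\theta)\le a(2\theta)(1+a(2\theta))$. Choose $\theta_0$ with $a(\theta_0)\le1/2$, and put $a_j=a(2^{-j}\theta_0)$. Then $a_j\le(3/4)^j/2$, and consequently $2^ja_j\le\prod_i(1+a_i)\le C$. Fatou's lemma gives the first assertion. As usual for semigroups, $\partial_t^n\mu_t=(\dot\mu_{t/n})^{*n}$ then has norm at most $(Cn/t)^n$. The Taylor series gives the extension.
\end{proof}

These Taylor series converge absolutely for almost every $g$. For such $g$, the function $z\mapsto p_z(g)$ is holomorphic on the union of the discs, and by continuity it agrees with the heat kernel at real times.

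\begin{lem}\label{l:harnack}
For $\eta>0$ and $K>1$ there is $c>0$ such that, for admissible $t$,
\[ \Pp\big(p_s(\xi_t)\ge c\,p_t(\xi_t)\text{ for all }s\in[t/K,Kt]\big)\ge1-\eta. \]
\end{lem}

\begin{proof}
By Lemma \ref{l:analytic}, $\|p_{tz}\|_{L^1}\le C$ for $z$ in a fixed bounded connected open neighborhood $\Omega\subset\mathbb C$ of $[1/(3K),K]$. Put
\[ Y_1=\xi_{t/2},\qquad Y_2=\xi_{t/2}^{-1}\xi_t,\qquad F_i(z)=p_{tz}(Y_i)/p_{t/2}(Y_i). \]
Let $\mathcal H$ be the set of holomorphic functions $F$ on $\Omega$ with $F(1/2)=1$, $F\ge0$ on $[1/(3K),K]$, and $\int_\Omega|F|\le R$. It is compact, by Montel's theorem. Since $\E|F_i(z)|\le C$, one can fix $R$ so that the event $E=\{F_1,F_2\in\mathcal H\}$ has probability at least $1-\eta/2$.

Members of $\mathcal H$ have isolated zeros. Hence the continuous function
\[ J(F_1,F_2,\sigma)=3\int_{1/3}^{2/3}F_1(\theta\sigma)F_2((1-\theta)\sigma)\,d\theta \]
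is positive on $\mathcal H^2\times[1/K,K]$. Let $2c$ be its minimum. Averaging the identity $\mu_{\sigma t}=\mu_{\theta\sigma t}*\mu_{(1-\theta)\sigma t}$ over $\theta$ gives
\[ \frac{p_{\sigma t}(\xi_t)}{p_t(\xi_t)}=\E[J(F_1,F_2,\sigma)\mid\xi_t]\ge2c\,\Pp(E\mid\xi_t). \]
Almost surely the resulting inequality holds for all rational $\sigma\in[1/K,K]$, hence for all $\sigma$ in that interval. Finally, $\Pp(E\mid\xi_t)\ge1/2$ with probability at least $1-\eta$.
\end{proof}

\begin{lem}\label{l:path}
For $\eta>0$ and $K>1$ there are $\eta_0,c>0$ with the following property. Let $u$ be admissible, and let $\mathcal G\in\F_{u/2}$ satisfy $\Pp(\mathcal G)\ge1-\eta_0$. Let $q$ be the continuous density of the measure $\Pp(\xi_u\in\cdot\,;\mathcal G)$. Then
\[ \Pp\big(q(\xi_s)\ge c\,p_s(\xi_s)\text{ for all }s\in[u,Ku]\big)\ge1-\eta. \]
\end{lem}

\begin{proof}
Put $\eta_0=\eta/(16K)$, and cover $[u,Ku]$ by at most $4K$ intervals $[r,r+u/4]$ with $r\in[u,Ku]$. Fix one of them, and let $Y=\xi_{u/2}^{-1}\xi_r$. By Lemma \ref{l:harnack}, for small $c$ the event
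\[ E=\mathcal G\cap\{p_\sigma(Y)\ge2c\,p_{r-u/2}(Y)\text{ for all }\sigma\in[u/4,u/2]\}\in\F_r \]
has probability at least $1-2\eta_0$. For $s\in[r,r+u/4]$, put $\sigma=u/2-(s-r)$. Then $q\,dg=\Pp(\xi_{u/2}\in\cdot\,;\mathcal G)*\mu_\sigma*\mu_{s-r}$, and so
\[ \frac{q(\xi_s)}{p_s(\xi_s)}=\E\Big[1_{\mathcal G}\,\frac{p_\sigma(Y)}{p_{r-u/2}(Y)}\,\Big|\,\xi_s\Big]\ge2c\,\Pp(E\mid\xi_s). \]
By the Markov property, $\Pp(E^c\mid\xi_s)$ is a reverse martingale for $s\ge r$. By Doob's inequality, it exceeds $1/2$ at some rational $s$ with probability at most $4\eta_0$. Continuity and a sum over the intervals finish the proof.
\end{proof}

\subsection{An inequality for quartiles}\label{s:quant}
The next estimate ignores the tails of $f$. In return, a small set of paths may be removed from its right side, and this is what will make it summable.

\begin{prop}\label{p:weak}
There are $\eta_0,C>0$ with the following property. Let $u$ be admissible, and let $\mathcal G\in\F_{u/2}$ satisfy $\Pp(\mathcal G)\ge1-\eta_0$. If $f\in C_c^\infty(G)$ and $\alpha<\beta$ satisfy $\mu_u(f\le\alpha)\ge1/4$ and $\mu_u(f\ge\beta)\ge1/4$, then
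\[ (\beta-\alpha)^2\le C\,\Phi(u)\,\E\big[|\nabla f|^2(\xi_u);\mathcal G\big]. \]
\end{prop}

\begin{proof}
Compose $f$ with a smooth function of slope at most $2/(\beta-\alpha)$. This reduces to the case where $0\le f\le1$, $f$ is constant outside a compact set, and each of $\{f=0\}$ and $\{f=1\}$ has $\mu_u$-measure at least $1/4$. With $\mathcal E=\E[|\nabla f|^2(\xi_u);\mathcal G]$, it must be shown that $\Phi(u)\mathcal E\ge c$.

\emph{The value of $f$ changes along the path.} By \eqref{D}, choose $R$ with $\Pp(|\xi_u|>R\sqrt u)\le1/20$. By \eqref{C}, choose $K$ so that $\|x\mu_{(K-1)u}-\mu_{(K-1)u}\|\le1/10$ for $|x|\le R\sqrt u$. Replacing $f$ by $1-f$ if necessary, assume that $\mu_{(K-1)u}(f\ge1/2)\ge1/2$. With probability at least $1/5$, both $f(\xi_u)=0$ and $|\xi_u|\le R\sqrt u$. Given this, $f(\xi_{Ku})\ge1/2$ with probability at least $2/5$. Thus
\begin{equation}\label{e:moves}
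\Pp\big(|f(\xi_{Ku})-f(\xi_u)|\ge1/2\big)\ge0.08.
\end{equation}

\emph{The change is controlled by $\mathcal E$.} The tool is the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}. By symmetry of $L$, $\E[f(\xi_r)\mid\xi_s]=(P_{s-r}(fp_r)/p_s)(\xi_s)$ for $r<s$. Differentiation in $r$ shows that the time reversed process has generator $\frac12L+\nabla\log p_r\cdot\nabla$. Subtracting the backward martingale decomposition of $f(\xi)$ from the forward one gives
\begin{equation}\label{e:LZ}
2\big(f(\xi_{Ku})-f(\xi_u)\big)=\mathcal M-\mathcal M'-\int_u^{Ku}(\nabla f\cdot\nabla\log p_s)(\xi_s)\,ds.
\end{equation}
Here $\mathcal M$ and $\mathcal M'$ are the terminal values of continuous martingales started at zero, for the forward and backward filtrations respectively. Both have total quadratic variation $Q=\int_u^{Ku}|\nabla f|^2(\xi_s)\,ds$.

Apply Lemma \ref{l:path} with this $K$ and $\eta=0.01$, which fixes $\eta_0$. Let $E$ be the event in its conclusion. Then
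\[ \E[Q;E]\le c^{-1}\int_u^{Ku}\E\Big[\Big(|\nabla f|^2\frac q{p_s}\Big)(\xi_s)\Big]\,ds\le c^{-1}Ku\,\mathcal E. \]
So $\Pp(Q>b)\le0.02$ for $b=100c^{-1}Ku\,\mathcal E$. Stopping when the quadratic variation exceeds $b$ shows that $\Pp(|\mathcal M|>10\sqrt b,\ Q\le b)\le0.01$, and likewise for $\mathcal M'$. Since $I$ is nonincreasing,
\[ \Pp\Big(\int_u^{Ku}|\nabla\log p_s|^2(\xi_s)\,ds>100KuI(u)\Big)\le0.01. \]
By the Cauchy--Schwarz inequality, the right side of \eqref{e:LZ} is at most $20\sqrt b+10\sqrt{KuI(u)b}$ in absolute value, with probability at least $0.95$. This event meets the one in \eqref{e:moves}. Hence $1\le Cb(1+uI(u))\le C\Phi(u)\mathcal E$.
\end{proof}

\subsection{Poincar\'e inequality}\label{s:chain}
Fix $f\in C_c^\infty(G)$, and let $m_u(x)$ be the least median of $f$ under $x\mu_u$. The following argument resembles Lerner's decomposition of a function by local medians \cite{Lerner}, with stopping times in place of cubes. Even an unlikely path is cut into steps across which the conditional law of the endpoint changes little, so the tails of $\mu_t$ need no separate treatment.

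\begin{lem}\label{l:chain}
For admissible $u$,
\[ \E\big|m_{u/2}(\xi_{u/2})-m_u(e)\big|^2\le C\,\Phi(u/2)\int|\nabla f|^2\,d\mu_u. \]
\end{lem}

\begin{proof}
For a small $\delta>0$, define $\tau_0=0$ and
\[ \tau_{i+1}=\min\Big\{\frac u2,\ \ \tau_i+\delta u,\ \ \inf\{s>\tau_i:|\xi_{\tau_i}^{-1}\xi_s|\ge\delta\sqrt u\}\Big\}. \]
Let $\nu$ be the first $i$ with $\tau_i=u/2$. The conditional law of $\xi_u$ given $\F_{\tau_i}$ is $\pi_i=\xi_{\tau_i}\mu_{u-\tau_i}$. By \eqref{C} and Lemma \ref{l:analytic}, $\delta$ can be fixed so that, on every path,
\begin{equation}\label{e:close}
\|\pi_{i+1}-\pi_i\|\le1/4\qquad\text{for all }i.
\end{equation}
By \eqref{D}, there is $\epsilon>0$ such that each step, with conditional probability at least $1/2$, either lasts at least $\epsilon u$ or ends at $u/2$. Consequently
\begin{equation}\label{e:tail}
\Pp(\nu>i+n\mid\F_{\tau_i})\le Ce^{-cn}.
\end{equation}
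Fix $n_0$ for which the right side is at most the number $\eta_0$ of Proposition \ref{p:weak}.

Let $D_i=|m_{u-\tau_{i+1}}(\xi_{\tau_{i+1}})-m_{u-\tau_i}(\xi_{\tau_i})|$, which vanishes for $i\ge\nu$. By \eqref{e:close}, both of these medians lie between
\[ \alpha_i=\min\{a:\pi_i(f\le a)\ge1/4\}\quad\text{and}\quad\beta_i=\max\{a:\pi_i(f\ge a)\ge1/4\}. \]
Given $\F_{\tau_i}$, the event $\{\nu\le i+n_0\}$ is determined by the process $\xi_{\tau_i}^{-1}\xi_{\tau_i+\cdot}$ up to time $u/2-\tau_i\le(u-\tau_i)/2$. Apply Proposition \ref{p:weak} to this process and event, the function $f(\xi_{\tau_i}\cdot)$, and the time $u-\tau_i$. Since $\Phi\le4\Phi(u/2)$ on $[u/2,u]$,
\[ D_i^2\le C\Phi(u/2)\,\E\big[|\nabla f|^2(\xi_u)\,1_{\{i<\nu\le i+n_0\}}\,\big|\,\F_{\tau_i}\big]. \]
Each path satisfies $i<\nu\le i+n_0$ for at most $n_0$ values of $i$. Therefore
\[ \sum_i\E D_i^2\le Cn_0\,\Phi(u/2)\int|\nabla f|^2\,d\mu_u. \]

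Finally, the Cauchy--Schwarz inequality gives
\[ \Big(\sum_{i<\nu}D_i\Big)^2\le\frac{\pi^2}6\sum_iD_i^2\,(\nu-i)_+^2. \]
The variable $D_i$ is $\F_{\tau_{i+1}}$-measurable, and $\E[(\nu-i)_+^2\mid\F_{\tau_{i+1}}]\le C$ by \eqref{e:tail}. Taking expectations proves the lemma.
\end{proof}

\begin{thm}\label{t:upper}
Inequality \eqref{e:general} holds for admissible $t$, and all the upper bounds in Theorem \ref{t:main} hold.
\end{thm}

\begin{proof}
Put $u_j=2^{-j}t$ and $S_j=m_{u_j}(\xi_{t-u_j})$. Then $S_0$ is a constant. Since $f$ is Lipschitz, \eqref{e:local} shows that $m_u\to f$ uniformly as $u\to0$, so $S_j\to f(\xi_t)$ boundedly. Lemma \ref{l:chain}, applied conditionally on $\F_{t-u_j}$, gives
\[ \E|S_{j+1}-S_j|^2\le C\Phi(u_{j+1})\int|\nabla f|^2\,d\mu_t. \]
Now \eqref{e:general} follows from the triangle inequality in $L^2$.

By Lemma \ref{l:fisher}, $\Phi(u)\le Cu$ for $u\le1$, and for all $u$ under polynomial growth. If $G$ is amenable, $\Phi(u)\le C(u+u^{3/2})$. This proves the upper bounds in (b) and (c). It also shows that on every $G$ there is $t_0>0$ with $\Lambda(t)\le Ct$ for $t\le t_0$.

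To pass beyond $t_0$, put $\check f(g)=f(g^{-1})$. Inversion and integration by parts give $\tilde X_iP_sf(e)=\int\check f\,\tilde X_ip_s\,dg$. A constant may be subtracted from $\check f$ here, so
\[ |\nabla P_sf|^2\le I(s)\big(P_sf^2-(P_sf)^2\big). \]
For $t>t_0$, the function $v(s)=P_{t-s}\big(P_sf^2-(P_sf)^2\big)(e)$ therefore satisfies
\[ v'(s)=P_{t-s}|\nabla P_sf|^2(e)\le I(t_0)v(s),\qquad t_0\le s\le t. \]
Also $v(t_0)\le\Lambda(t_0)P_t|\nabla f|^2(e)$. Hence $\Lambda(t)\le\Lambda(t_0)e^{I(t_0)t}$, which gives the upper bounds for $t\le1$ and in (d).

If $G$ is compact, then $p_t\asymp p_1$ for $t\ge1$, and so $\Lambda(t)\asymp\Lambda(1)$. This proves (a).
\end{proof}

\subsection{Lower bounds}\label{s:lower}
A fixed $f\in C_c^\infty(G)$ with $\nabla f(e)\ne0$ has $\Var_{\mu_t}(f)=t|\nabla f(e)|^2+O(t^2)$. Its variance is also positive and continuous in $t$. So $\Lambda(t)\ge ct$ on bounded time intervals, and only large $t$ need be considered.

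\subsubsection{Amenable groups}\label{s:am}
In case (b), choose $g$ with $|g|=4\sqrt t$. By \eqref{e:gauss}, both $B(\sqrt t)$ and $gB(\sqrt t)$ have $\mu_t$-measure at least $c$. The test function $\min(|\cdot|,3\sqrt t)$ gives $\Lambda(t)\ge ct$.

\begin{prop}\label{p:32}
If $G$ is amenable and has exponential growth, then $\Lambda(t)\ge ct^{3/2}$ for large $t$.
\end{prop}

\begin{proof}
The point is that $\log p_t(\xi_t)$ has fluctuations of size $\sqrt t$. By \eqref{C}, choose $\delta$ with $\|x\mu_t-\mu_t\|\le1/4$ for $|x|\le\delta\sqrt t$. Any set $D$ with $\mu_t(D)\ge1/2$ has right Haar measure
\[ \int_G\Pp(x\xi_t\in D)\,dx\ge\tfrac14V(\delta\sqrt t)\ge e^{4a\sqrt t}, \]
for a fixed $a>0$ and all large $t$. The set $\{p_t>e^{-3a\sqrt t}\}$ has Haar measure at most $e^{3a\sqrt t}$. Hence
\begin{equation}\label{e:low}
\mu_t\big(p_t\le e^{-3a\sqrt t}\big)\ge1/2.
\end{equation}

Next choose $\epsilon>0$ with $V(\epsilon\sqrt t)\le e^{a\sqrt t}$ for large $t$. By \eqref{D}, there is $\theta\in(0,1)$ with $\mu_{\theta t}(B(\epsilon\sqrt t))\ge3/4$. By Lemma \ref{l:harnack}, $p_t\ge c_1p_{\theta t}$ on a set of $\mu_{\theta t}$-measure at least $3/4$. Thus $\mu_t(B(\epsilon\sqrt t))\ge c_1/2$, and for large $t$,
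\begin{equation}\label{e:high}
\mu_t\big(p_t\ge e^{-2a\sqrt t}\big)\ge c_1/2-e^{-a\sqrt t}\ge c_1/4.
\end{equation}

Let $\varphi$ be smooth, equal to $0$ on $(-\infty,2a]$ and to $1$ on $[3a,\infty)$. Put $f=\varphi(-t^{-1/2}\log p_t)$. By \eqref{e:low} and \eqref{e:high}, $\Var_{\mu_t}(f)\ge c_1/8$. By Lemma \ref{l:fisher},
\[ \int|\nabla f|^2\,d\mu_t\le CI(t)/t\le Ct^{-3/2}.\qedhere \]
\end{proof}

\subsubsection{Nonamenable groups}
For use in Section \ref{s:hom}, a drift is allowed here. Let $\xi$ have generator $\frac12L+\tilde X_0$, where $X_0\in\mathrm{span}\{X_i\}$. The law of $\xi_1$ still has full support. For any finite dimensional representation $\rho$, the process $\rho(\xi_t)$ solves a linear equation, so $\sup_{t\le1}\|\rho(\xi_t)^{\pm1}\|$ has all moments. Let $\gamma(\rho)=\lim t^{-1}\log\|\rho(\xi_t)\|$. The following standard bound holds for each $\epsilon>0$:
\begin{equation}\label{e:LD}
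\Pp\big(\big|t^{-1}\log\|\rho(\xi_t)\|-\gamma(\rho)\big|>\epsilon\big)\le Ce^{-ct}.
\end{equation}
Indeed, the upper deviation follows from submultiplicativity and Cram\'er's bound. For the lower deviation one may assume that $\rho$ is irreducible, because $\gamma(\rho)$ is attained on a composition factor \cite{FK}. Then $n^{-1}\E\log\|\rho(\xi_n)^*y\|\to\gamma(\rho)$ uniformly in unit vectors $y$ \cite[Part A, Chapter III]{BL}. So $\E\|\rho(\xi_n)^*y\|^{-\theta}\le e^{-\theta n(\gamma(\rho)-\epsilon/2)}$ for some $n$, some small $\theta>0$ and all unit $y$. Iteration and Markov's inequality give the claim.

\begin{prop}\label{p:exp}
Let $\gamma_1\ge\dots\ge\gamma_d$ be the Lyapunov exponents of $W_t=\Ad_{\xi_t}$. If $\gamma_d<0$, there is a bounded smooth $f$ with
\[ \liminf_{t\to\infty}\Var f(\xi_t)>0,\qquad\E|\nabla f|^2(\xi_t)\le Ce^{-ct}. \]
For a given inner product on $\fg$, one can choose $f$ so that $f(gh)=f(g)$ whenever $\Ad_h$ is orthogonal.
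\end{prop}

\begin{proof}
For every proper ideal $\mathfrak h$ and every $g$, the map $\Ad_g$ has the eigenvalue $1$ on $\fg/\mathfrak h$. This is because the analytic function $\det(\Ad_g|_{\fg/\mathfrak h}-1)$ vanishes at $\exp X$ for all $X\notin\mathfrak h$. Taking $\mathfrak h=0$ shows that $\gamma_1\ge0$. So the number $l$ of nonnegative exponents satisfies $1\le l<d$.

By Oseledets' theorem \cite{Ruelle}, the span of the top $l$ eigenvectors of $W_tW_t^*$ converges almost surely to a subspace $E$. Its orthogonal complement consists of the $y$ for which $W_t^*y$ decays exponentially. In particular $E=W_1E'$, where $E'$ is a copy of $E$ independent of $W_1$. If $E$ were deterministic, it would therefore be an ideal. The norm of $W_t$ on $\fg/E$, which equals $\|W_t^*|_{E^\perp}\|$, would tend to zero. This contradicts the first paragraph, so $E$ is not deterministic.

Let $\rho=\bigwedge^l\Ad$. Let $r(g)=\|\bigwedge^2\rho(g)\|/\|\rho(g)\|^2\le1$ be the ratio of the second singular value of $\rho(g)$ to the first. Since $\gamma_{l+1}<\gamma_l$, \eqref{e:LD} gives $\E\,r(\xi_t)^2\le Ce^{-ct}$. Define
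\[ F(g)=\Psi(\rho(g)),\qquad\Psi(S)=SS^*/\tr(SS^*). \]
If $S$ has rank one, then $\Psi(S\rho(h))$ does not depend on $h$. Its derivative at $h=e$ is thus a smooth function of $S\ne0$, homogeneous of degree zero, that vanishes on matrices of rank one. It follows that $|\nabla F|\le Cr$.

On the other hand, $F(\xi_t)$ converges almost surely to the orthogonal projection onto the line $\bigwedge^lE$, which is not deterministic. A suitable entry of $F$ is the required function.
\end{proof}

If $G$ is not amenable, then $\fg$ has a noncompact simple quotient. The action of $G$ on it is strongly irreducible, unbounded and of determinant one. By Furstenberg's theorem \cite{Fur}, its top exponent is positive, so its bottom exponent is negative. Hence $\gamma_d<0$. Proposition \ref{p:exp} gives the lower bound in (d), and Theorem \ref{t:main} is proved.

\subsection{Homogeneous manifolds}\label{s:hom}
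\begin{proof}[Proof of Theorem \ref{t:hom}]
The Ricci curvature is bounded, so $\Lambda_M(t)\le Cte^{Ct}$ \cite{BE}. As in Section \ref{s:lower}, $\Lambda_M(t)\ge ct$ on bounded intervals. The compact case follows as before from the two-sided bound on the heat kernel for $t\ge1$.

Write $M=G/G_o$, where $G$ is the identity component of the isometry group and $G_o$ is the compact stabilizer of a point $o$. Then $M$ and $G$ have the same type of growth, and $\lambda_0=0$ if and only if $G$ is amenable and unimodular \cite{SW}. Choose an $\Ad_{G_o}$-invariant inner product on $\fg$ for which $G\to M$ is a Riemannian submersion. Its fibers are totally geodesic. Functions on $M$ may thus be identified with right $G_o$-invariant functions on $G$, preserving gradient lengths and Laplacians. For an orthonormal basis $(X_i)$ of $\fg$,
\[ \Delta_G=\sum_i\tilde X_i^2-\sum_i(\tr\ad_{X_i})\tilde X_i. \]

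If $G$ is not unimodular, then the Brownian motion of $\frac12\Delta_G$ has
\[ \gamma_1+\dots+\gamma_d=\lim_{t\to\infty} t^{-1}\log\det\Ad_{\xi_t}=-\tfrac12\sum_i(\tr\ad_{X_i})^2<0. \]
So $\gamma_d<0$ whenever $\lambda_0>0$. The function in Proposition \ref{p:exp} is right $G_o$-invariant, and (d) follows.

If $\lambda_0=0$, then $\Delta_G=L$, and the upper bounds follow from $\Lambda_M\le\Lambda$. For the lower bound in (b), use the distance from $o$ in place of $|\cdot|$ in Section \ref{s:am}. For (c), put $\bar p_t(g)=\int_{G_o}p_t(gh)\,dh$, with $dh$ of mass one. The measures $\mu_t$ and $\bar p_t\,dg$ agree on right $G_o$-invariant sets. The proofs of \eqref{e:low} and \eqref{e:high} therefore apply to the level sets of $\bar p_t$, with $B(\epsilon\sqrt t)G_o$ in place of the ball. Right translations by $G_o$ are isometries, so convexity gives $\int|\nabla\bar p_t|^2/\bar p_t\,dg\le I(t)$. The test function $\varphi(-t^{-1/2}\log\bar p_t)$ now yields $\Lambda_M(t)\ge ct^{3/2}$.
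\end{proof}

\end{document}
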